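\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pta}{\partial_t^\alpha}
\newcommand{\ptb}{\bar\partial_t^\alpha}
\newcommand{\dd}{\,\textup{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\dis}{\mathfrak{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title[Time-Fractional Navier--Stokes Equations]{Time-Fractional Navier--Stokes Equations:\\ Suitable Weak Solutions, Memory Dissipation, and Partial Regularity}
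\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we establish a partial regularity theory of Caffarelli--Kohn--Nirenberg type for the three-dimensional Navier--Stokes equations with a Caputo derivative of order $\alpha\in(0,1)$. We construct suitable weak solutions for all data of finite energy and prove $\eps$-regularity criteria. For every order, the singular set at each positive time has one-dimensional Hausdorff measure zero, and the set of singular times has $(1-\alpha/2)$-dimensional measure zero. For $\alpha>2/3$, the singular set in space-time has parabolic Hausdorff measure zero in the dimension $2/\alpha-1$ given by scaling. For the remaining orders, we bound its dimension with a loss of at most $1/2$. The proofs rest on the convolved fractional chain inequality, which we localize in space, restart at a well-chosen time, and use together with its remainder. We close with applications to eventual regularity and axisymmetric flows.
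\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes equations with a fractional time derivative have been proposed for viscous flows with memory and for anomalous transport in fractal media, see \cite{elshahed,zhou}. Their mild solutions were studied by de Carvalho-Neto and Planas \cite{planas}, who obtained local solutions and global solutions for small data. Global weak solutions were treated by Zhou and Peng \cite{zhou}. The energy argument behind this construction was re-examined for the Stokes system in \cite{fehlberg,oyola}, and compactness tools were developed in \cite{liliu}. The recent work \cite{distributed} covers derivatives of distributed order and leaves the regularity of weak solutions to future research. To our knowledge, it is open whether three-dimensional weak solutions with large data are locally bounded outside a small set, and no estimate of their singular set is available.

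For the ordinary time derivative, this question has a classical answer. The work of Leray \cite{leray} and Scheffer \cite{scheffer} shows that the singular times have $\frac12$-dimensional Hausdorff measure zero. Caffarelli, Kohn and Nirenberg \cite{ckn} proved that the singular set of a suitable weak solution has one-dimensional parabolic measure zero, see also \cite{lin}. Their theorem has been extended to fractional powers of the Laplacian in \cite{tangyu,colombo}, where the nonlocality is spatial and is handled by tail terms.

Nonlocality in time causes different problems. The local energy balance depends on the chain rule. The flow cannot be restarted from its state at a later time. Moreover, fractional integration does not map $L^1$ into $L^\infty$, so the usual cut-off argument no longer bounds the local kinetic energy uniformly in time.

Our starting point is the fractional chain inequality of Fritz, Rajendran and Wohlmuth \cite[Proposition 1]{frw}. In its convolved form, it gives bounds that are pointwise in time for functions of low regularity, which they used for the degenerate Cahn--Hilliard equation. We apply this idea to the local kinetic energy, with two changes. First, we start the convolution at a time at which the maximal function of the past energy is small. Second, we retain the nonnegative remainder of the inequality. It measures the oscillation of the velocity in time and becomes part of the dissipation.

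In this way, we construct a suitable weak solution for every divergence-free $u_0\in L^2(\R^3)^3$ and prove the following for the singular set $S$ of any suitable weak solution.
\begin{itemize}
\item For every $\alpha\in(0,1)$ and \emph{every} $t>0$, the slice $S_t\subset\R^3$ satisfies $\Haus^1(S_t)=0$.
\item For every $\alpha\in(0,1)$, the set of singular times is $\Haus^{1-\alpha/2}$-null.
\item For $\alpha>2/3$, we have $\Par^{2/\alpha-1}(S)=0$, where $\Par^s$ is the parabolic Hausdorff measure built from cylinders of radius $r$ and duration $r^{2/\alpha}$.
\item For $\alpha\le 2/3$, the parabolic dimension of $S$ is at most $\min\{4/\alpha-4,\,2/\alpha-1/2\}$.
\end{itemize}
The first three exponents are those given by scaling, and they reduce to the classical ones at $\alpha=1$. For $\alpha<2/3$, the last bound exceeds the scaling exponent by at most $1/2$, and we do not know whether this loss can be removed.

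Several ingredients come from elsewhere. The estimate of the energy flux with the weight $(1+|x|^2)^{-1}$ is due to Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{dalgo}. Weighted energies were used to locate regular points in \cite[Theorems C and D]{ckn} and \cite{kmt}. The passage from a Morrey bound to boundedness follows the idea of \cite{oleary}. For scalar equations, the remainder produced by a fractional time derivative was exploited by Allen, Caffarelli and Vasseur \cite{acv}.

In \cref{Sec:Model}, we introduce the model and its formal energy balance. In \cref{Sec:Prelim}, we prove the chain rule with remainder and its restarted convolved form, and we collect kernel and covering estimates. In \cref{Sec:Analysis}, we construct suitable weak solutions, prove the regularity criteria, and estimate the singular set. In \cref{Sec:Appl}, we apply the results to large times, large distances, and axisymmetric flows.

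\section{Modeling of the Time-Fractional Navier--Stokes Equations}\label{Sec:Model}

The computations in this section are formal and serve to fix the notation.

\subsection{Classical theory}
For unit density and viscosity, the velocity $u$ and the pressure $p$ of an incompressible fluid obey
$$\p_tu+\div J=0,\qquad J=u\otimes u-\nabla u+pI,\qquad \div u=0.$$
Our convention is $\div(b\otimes u)=(b\cdot\nabla)u$ for divergence-free $b$. Multiplication by $2u$ gives the local energy balance
$$\p_t|u|^2+2|\nabla u|^2=\Delta|u|^2-\div\big((|u|^2+2p)u\big).$$
A weak solution is called suitable if this relation holds with ``$\le$'' in the sense of distributions \cite{ckn}.

\subsection{Time-fractional component}
Fix $\alpha\in(0,1)$. We put $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $g_\beta(t)=0$ for $t\le0$, so that $g_\alpha*g_{1-\alpha}=1$ on $(0,\infty)$. Replacing $J$ by the relaxed flux $\p_t(g_\alpha*J)$, as is done for the mass flux in \cite{frw}, and convolving with $g_{1-\alpha}$ leads to
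\begin{equation}\label{Eq:NS}
\pta u-\Delta u+\div(u\otimes u)+\nabla p=0,\qquad \div u=0\qquad\text{in }(0,\infty)\times\R^3,
\end{equation}
where $\pta u=\p_t(g_{1-\alpha}*(u-u_0))$ is the Caputo derivative.

Throughout, \emph{we extend $u$ by $u(t)=u_0$ for $t\le0$}. With
$$\mu(\tau)=-g_{1-\alpha}'(\tau)=\frac{\alpha\,\tau^{-1-\alpha}}{\Gamma(1-\alpha)},\qquad\tau>0,$$
the derivative then takes the Marchaud form $\pta u(t)=\int_0^\infty(u(t)-u(t-\tau))\mu(\tau)\dd\tau$. We introduce the memory dissipation and the total dissipation,
\begin{equation}\label{Eq:Diss}
n(t,x)=\int_0^\infty|u(t,x)-u(t-\tau,x)|^2\mu(\tau)\dd\tau,\qquad \dis=2|\nabla u|^2+n.
\end{equation}
Since $2a\cdot(a-b)=|a|^2-|b|^2+|a-b|^2$, the local energy balance becomes
$$\pta|u|^2+\dis=\Delta|u|^2-\div\big((|u|^2+2p)u\big).$$

\begin{remark}
The system is invariant under $u\mapsto r\,u(r^{2/\alpha}t,rx)$. We therefore write $\tau_r=r^{2/\alpha}$ and equip space-time with the metric $\max\{|t-t'|^{\alpha/2},|x-x'|\}$. We denote the associated Hausdorff measures by $\Par^s$ and the associated dimension by $\dim_\Par$. Space-time has dimension $3+2/\alpha$, and $\dis$ scales like $r^{-4}$. This explains the exponent $2/\alpha-1$.
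\end{remark}

\section{Analytical Preliminaries}\label{Sec:Prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $L^2_\sigma$ for the divergence-free fields in $L^2(\R^3)^3$, $\mathbb P$ for the Leray projection, and $\mathcal R_i$ for the Riesz transforms. Spatial integrals without a domain are taken over $\R^3$. Constants depend only on $\alpha$ unless we say otherwise. Let $w(x)=(1+|x|^2)^{-1}$. We use the inequalities
\begin{align}
\|v\|_3^3+\|v\|_{12/5}^2\|v\|_6&\le C\|v\|_2^{3/2}\|\nabla v\|_2^{3/2},\label{Eq:Sob}\\
\int|v|^2|x|^{-2}\dd x&\le C\int(|v|^2+|\nabla v|^2)w\dd x,\label{Eq:Hardy}\\
\|w\,\mathcal R_i\mathcal R_jf\|_{6/5}&\le C\|wf\|_{6/5}.\label{Eq:CZ}
\end{align}
The first follows from the Sobolev and H\"older inequalities, and the second from Hardy's inequality on the unit ball. The third holds because $w^{6/5}$ is a Muckenhoupt $A_1$ weight, see \cite[Chapter V]{stein}.

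For $\eta\in C_c^\infty(\R)$, let $\ptb\eta(t)=\int_0^\infty(\eta(t)-\eta(t+\tau))\mu(\tau)\dd\tau$. This function is $O((1+|t|)^{-1-\alpha})$, vanishes for large positive $t$, and has integral zero. For a bounded measurable function $v$ on $\R$, possibly with values in a Banach space, we define the distribution $\pta v$ by $\langle\pta v,\eta\rangle=\int_\R v\,\ptb\eta\dd t$. If $v$ equals a constant $v_0$ near $-\infty$, an integration by parts gives $\pta v=\p_t(g_{1-\alpha}*(v-v_0))$.

\begin{proposition}[Chain rule with remainder]\label{Prop:Chain}
Let $u_0\in L^2$ and $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Suppose that $u-u_0=g_\alpha*f$ on $(0,T)$ with $f\in L^2(0,T;H^{-1})$. Let $\varphi\ge0$ belong either to $C_c^\infty((0,T)\times\R^3)$ or to $C_c^\infty(0,T)$. Then
$$\langle\pta|u|^2,\varphi\rangle+\int_0^T\!\!\int n\varphi\dd x\dd t=2\int_0^T\langle f,\varphi u\rangle\dd t.$$
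\end{proposition}

\begin{proof}
For $\delta>0$, let $L_\delta v(t)=\int_\delta^\infty(v(t)-v(t-\tau))\mu(\tau)\dd\tau$, and define $n_\delta$ by restricting the integral in \eqref{Eq:Diss} to $\tau>\delta$. Then
\begin{equation}\label{Eq:Trunc}
L_\delta|u|^2+n_\delta=2u\cdot L_\delta u\qquad\text{a.e.}
\end{equation}
We have $L_\delta u=(L_\delta g_\alpha)*f$. The formula $\int_1^t\alpha(t-\tau)^{\alpha-1}\tau^{-1-\alpha}\dd\tau=(t-1)^\alpha/t$ for $t>1$ gives
$$L_\delta g_\alpha(t)=\delta^{-1}\kappa(t/\delta),\qquad\kappa(t)=\frac{\sin\pi\alpha}{\pi}\,\frac{t^\alpha-(t-1)_+^\alpha}{t}\quad(t>0).$$
The function $\kappa$ is nonnegative and has integral one, see \cite[Section 6.1]{skm}. Hence $L_\delta u\to f$ in $L^2(0,T;H^{-1})$ as $\delta\to0$. We integrate \eqref{Eq:Trunc} against $\varphi$. In the first term, we move $L_\delta$ onto $\varphi$ and use dominated convergence. In the second, we use monotone convergence. The right-hand side converges because $\varphi u\in L^2(0,T;H^1)$.
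\end{proof}

The next lemma allows us to convolve an energy inequality from an arbitrary starting time. The past then enters as a source term.

\begin{lemma}[Restarted convolved inequality]\label{Lem:Restart}
Let $e\ge0$ be bounded and measurable on $(-\infty,t_1)$, and let $t_0<t_1$. Suppose that $\pta e+d\le h$ in the sense of distributions on $(t_0,t_1)$, where $d\ge0$ is locally integrable and $h\in L^1(t_0,t_1)$. Put $F(t)=\int_{-\infty}^{t_0}\mu(t-s)e(s)\dd s$. Then, for a.e.\ $t\in(t_0,t_1)$,
$$e(t)+\int_{t_0}^tg_\alpha(t-s)d(s)\dd s\le\int_{t_0}^tg_\alpha(t-s)(F+h)(s)\dd s.$$
\end{lemma}

\begin{proof}
Let $e^+=e\mathbf 1_{(t_0,t_1)}$. The definition of $\pta$ gives $\pta(e-e^+)=-F$ on $(t_0,t_1)$. The function $F$ is integrable there, since $F(t)\le\|e\|_{L^\infty}g_{1-\alpha}(t-t_0)$. Set
$$H(t)=\int_{t_0}^t(F+h)\dd s-(g_{1-\alpha}*e^+)(t).$$
Since $e$ is bounded, $H$ is continuous on $[t_0,t_1)$ and $H(t_0)=0$. By assumption, $H'\ge d\ge0$. After extending $H$, $F$ and $h$ by zero to $t<t_0$, the derivative $H'$ is thus a locally finite nonnegative measure, and $\p_t(g_{1-\alpha}*e^+)+H'=F+h$ on $(-\infty,t_1)$. Convolution with $g_\alpha$ yields $e^++g_\alpha*H'=g_\alpha*(F+h)$, which implies the claim.
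\end{proof}

\begin{remark}
If $t_0=0$ and $e=e_0$ on $(-\infty,0)$, then $F=e_0g_{1-\alpha}$ and $g_\alpha*F=e_0$. Dropping $n$, we recover the quadratic case of the convolved inequality in \cite[Proposition 1]{frw}. The identity behind \cref{Prop:Chain} is well known for regular kernels, see \cite{gls,vergara}.
\end{remark}

We need a cubic version of the fractional Gr\"onwall inequality. Below, $E_\alpha$ and $E_{\alpha,\alpha}$ are the Mittag-Leffler functions.

\begin{corollary}\label{Cor:Gronwall}
Let $e,D\ge0$ be measurable on $(0,T)$ with $T\le4$, and let $e$ be bounded. Suppose that $e+D\le a+b\,g_\alpha*(e+e^3)$ a.e., where $a,b\ge0$. Put $C_b=E_\alpha(2b\,4^\alpha)$. If $aC_b\le\frac12$, then $e+D\le aC_b$ a.e.
\end{corollary}

\begin{proof}
The function $y=a+b\,g_\alpha*(e+e^3)$ is continuous, and $y(0)=a<1$. On the maximal interval $[0,T')$ on which $y<1$, we have $y\le a+2b\,g_\alpha*y$. The linear inequality of \cite{ye} gives $y(t)\le aE_\alpha(2bt^\alpha)\le aC_b\le\frac12$ there. Hence $T'=T$.
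\end{proof}

Let $K_0(t,\cdot)$ and $K_1(t,\cdot)$ be the convolution kernels of $t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha\Delta)$ and $t^{\alpha-1}E_{\alpha,\alpha}(t^\alpha\Delta)\mathbb P\div$. We extend them by zero to $t\le0$ and write $\star$ for convolution in space and time.

\begin{lemma}\label{Lem:Kernel}
We have $\|(1+|x|)K_0(t)\|_2\le Ct^{\alpha/4-1}$ for $0<t\le2$. For all $t>0$ and $b\in[2,4]$,
\begin{equation}\label{Eq:K1}
\|K_1(t)\|_1\le Ct^{\alpha/2-1},\qquad|K_1(t,x)|\le Ct^{\alpha(b-2)/2-1}|x|^{-b}.
\end{equation}
\end{lemma}

\begin{proof}
The Mainardi function $M_\alpha\ge0$ has finite moments of every order greater than $-1$, and
$$E_{\alpha,\alpha}(-\lambda)=\int_0^\infty\alpha\sigma M_\alpha(\sigma)e^{-\lambda\sigma}\dd\sigma\qquad(\lambda\ge0),$$
see \cite{planas}. Thus $K_i(t,x)=t^{\alpha-1}\int_0^\infty\alpha\sigma M_\alpha(\sigma)G_i(t^\alpha\sigma,x)\dd\sigma$, where $G_0(s,\cdot)$ is the heat kernel and $G_1(s,\cdot)$ is the kernel of $e^{s\Delta}\mathbb P\div$. We have $\|(1+|x|)G_0(s)\|_2\le C(s^{-3/4}+s^{-1/4})$. The Oseen estimate \cite[Chapter 11]{lemarie} reads $|G_1(s,x)|\le C(\sqrt s+|x|)^{-4}$. It gives $\|G_1(s)\|_1\le Cs^{-1/2}$ and $|G_1(s,x)|\le Cs^{(b-4)/2}|x|^{-b}$. Integration in $\sigma$ completes the proof.
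\end{proof}

Finally, we recall a standard density lemma. Let $X$ be $\R$, $\R^3$, or space-time with the parabolic metric. Balls $B_r$ in $X$ have Lebesgue measure $cr^N$ with $N=1$, $3$, or $3+2/\alpha$, respectively.

\begin{lemma}\label{Lem:Density}
Let $m$ be a measure on $X$ with an integrable density, and let $0<s<N$. Then the set of points $z$ with $\limsup_{r\to0}r^{-s}m(B_r(z))>0$ has $s$-dimensional Hausdorff measure zero.
\end{lemma}

\begin{proof}
Let $Z_\delta$ be the set on which the upper limit exceeds $\delta>0$. By Vitali's covering lemma, its Hausdorff measure is at most $C\delta^{-1}m(U)$ for every open set $U\supset Z_\delta$. In particular, this measure is finite, so $Z_\delta$ is Lebesgue-null because $s<N$. Therefore $m(U)$ can be made arbitrarily small.
\end{proof}

\section{Analysis: Time-Fractional Navier--Stokes Equations}\label{Sec:Analysis}

We construct suitable weak solutions in \cref{Thm:Exist}. \cref{Thm:Eps} gives a regularity criterion at a single scale, and \cref{Thm:Crit} gives criteria in terms of the dissipation. The singular set is estimated in \cref{Thm:Main}.

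\subsection{Suitable weak solutions}
From now on, $u_0\in L^2_\sigma$ and $E_0=\|u_0\|_2^2$.

\begin{definition}\label{Def:Suitable}
A field $u$, extended by $u_0$ to $t\le0$, is a suitable weak solution if the following conditions hold with $p=\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j)$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item We have $u\in L^\infty(0,\infty;L^2_\sigma)\cap L^2(0,T;H^1)$ for all $T>0$, and for a.e.\ $t>0$,
$$\|u(t)\|_2^2+\int_0^tg_\alpha(t-s)\int\dis(s,x)\dd x\dd s\le E_0.$$
\item The system \eqref{Eq:NS} holds in the sense of distributions.
\item In the sense of distributions on $(0,\infty)\times\R^3$,
$$\pta|u|^2+\dis\le\Delta|u|^2-\div\big((|u|^2+2p)u\big).$$
\end{enumerate}
A point $z\in(0,\infty)\times\R^3$ is regular if $u$ is essentially bounded in a neighborhood of $z$. The remaining points form the singular set $S$, and $S_t=\{y:(t,y)\in S\}$.
\end{definition}

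By interpolation, $u\in L^3\cap L^{10/3}$ and $p\in L^{3/2}\cap L^{5/3}$ on $(0,T)\times\R^3$, so all terms are well defined. By Fatou's lemma, the measure
$$\nu_t(\textup{d}x)=\Big(\int_0^tg_\alpha(t-s)\dis(s,x)\dd s\Big)\dd x$$
has mass at most $E_0$ for \emph{every} $t>0$. Since $g_\alpha$ decreases on $(0,\infty)$, this implies
\begin{equation}\label{Eq:Slab}
\int_{t-\tau}^t\int\dis\dd x\dd s\le\Gamma(\alpha)\tau^{1-\alpha}E_0\qquad(0<\tau\le t).
\end{equation}

\begin{theorem}\label{Thm:Exist}
For every $\alpha\in(0,1)$ and $u_0\in L^2_\sigma$, there exists a suitable weak solution.
\end{theorem}

\begin{proof}
We mollify the transport velocity as in \cite{leray}. Compactness in time will come from the memory dissipation.

\subsubsection*{Approximation}
Let $J_\delta$ be a radial spatial mollifier, and let $\Pi$ be the nearest-point projection of $L^2_\sigma$ onto the closed ball of radius $\|u_0\|_2$. The map $G(u)=J_\delta\Pi u\otimes\Pi u$ is bounded and globally Lipschitz from $L^2_\sigma$ to $L^2$. By \eqref{Eq:K1}, the equation
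$$u(t)=E_\alpha(t^\alpha\Delta)u_0-\int_0^tK_1(t-s)*G(u(s))\dd s$$
is a fixed point problem for a contraction on $L^\infty(0,T;L^2_\sigma)$ with the norm $\esssup_te^{-\lambda t}\|u(t)\|_2$, provided that $\lambda$ is large. Thus it has a unique solution $u=u_\delta$ on $(0,\infty)$.

The bound $0\le E_\alpha(-\lambda)\le C/(1+\lambda)$ gives $\|\nabla E_\alpha(t^\alpha\Delta)u_0\|_2\le Ct^{-\alpha/2}\|u_0\|_2$. Moreover, the nonnegative function $t\mapsto|\xi|^2t^{\alpha-1}E_{\alpha,\alpha}(-|\xi|^2t^\alpha)$ has integral one for $\xi\ne0$. Young's inequality in time and Plancherel's theorem therefore show that $u_\delta\in L^2(0,T;H^1)$. In Fourier variables, the fixed point equation is equivalent to
$$u_\delta-u_0=g_\alpha*f_\delta,\qquad f_\delta=\Delta u_\delta-\mathbb P\div G(u_\delta)\in L^2(0,T;H^{-1}).$$

\subsubsection*{Energy estimates}
Since $\Pi u_\delta(t)$ is a scalar multiple of $u_\delta(t)$, we have $\langle\mathbb P\div G(u_\delta),u_\delta\rangle=0$. Let $\dis_\delta$ denote the dissipation of $u_\delta$. \cref{Prop:Chain} with $\varphi=\varphi(t)$ yields $\pta\|u_\delta\|_2^2+\int\dis_\delta\dd x=0$. \cref{Lem:Restart} with $t_0=0$ then gives (S1) for $u_\delta$. In particular, $\Pi u_\delta=u_\delta$. A second application of \cref{Prop:Chain} gives
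\begin{equation}\label{Eq:ApproxLocal}
\pta|u_\delta|^2+\dis_\delta=\Delta|u_\delta|^2-\div\big(|u_\delta|^2J_\delta u_\delta+2p_\delta u_\delta\big),\qquad p_\delta=\sum_{i,j}\mathcal R_i\mathcal R_j\big((J_\delta u_\delta)_i(u_\delta)_j\big).
\end{equation}

\subsubsection*{Limit process}
By \eqref{Eq:Slab}, the family $u_\delta$ is bounded in $L^2(0,T;H^1)$. The integral of the memory dissipation controls the Gagliardo seminorm of $H^{\alpha/2}(0,T;L^2)$, so the family is bounded in this space too. It is therefore bounded in $H^{\alpha/2}((0,T)\times B_R)$ for all $T$ and $R$, and also in $L^{10/3}((0,T)\times\R^3)$.

By Rellich's theorem, a subsequence converges to some $u$ a.e.\ and in $L^3((0,T)\times B_R)$ for all $T$ and $R$. The fields $J_\delta u_\delta$ converge to $u$ in the same spaces. The tensors $J_\delta u_\delta\otimes u_\delta$ converge weakly to $u\otimes u$ in $L^{5/3}((0,T)\times\R^3)$, and hence $p_\delta\rightharpoonup p$ in that space. This gives (S2), as well as the convergence of all terms of \eqref{Eq:ApproxLocal} except $\dis_\delta$.

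For every bounded $\varphi\ge0$ with bounded support in time, we have $\iint\dis\varphi\le\liminf\iint\dis_\delta\varphi$. Here we use weak lower semicontinuity for the gradient and Fatou's lemma for the memory term. This proves (S3). Finally, we integrate (S1) for $u_\delta$ against a nonnegative test function of time and pass to the limit in the same way, which proves (S1) for $u$.
\end{proof}

\subsection{Local boundedness}
Let $u$ be any suitable weak solution. For $z=(t,y)$ and $r>0$, we put
$$w_r(x)=\frac r{r^2+|x|^2},\qquad e(s,y,r)=\int|u(s,x)|^2w_r(x-y)\dd x,$$
and we define the weighted past energy and the weighted dissipation by
\begin{align}
\A(z,r)&=r^2\int_0^\infty\frac{e(t-s,y,r)}{(\tau_r+s)^{1+\alpha}}\dd s,\label{Eq:A}\\
\D(z,r)&=r^{3-2/\alpha}\int_{t-\tau_r}^t\int\frac{\dis(s,x)}{r^2+|x-y|^2}\dd x\dd s\qquad(\tau_r\le t).\label{Eq:D}
\end{align}
By (S1), we have
\begin{equation}\label{Eq:Atrivial}
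\A(z,r)\le\frac{E_0}{\alpha r}.
\end{equation}

These quantities are scale invariant. Indeed, $(s,x)\mapsto ru(t+\tau_rs,y+rx)$ is a suitable weak solution with initial time $-t/\tau_r$, and its quantities at $(0,\theta)$ equal those of $u$ at $(z,\theta r)$. We say that we \emph{normalize} when we pass to this function. We then write $e(s)=e(s,0,1)$, $\A(\theta)=\A(0,\theta)$, and $\A=\A(1)=\int_0^\infty e(-s)(1+s)^{-1-\alpha}\dd s$.

We prepare the criterion with four lemmata. The first one turns smallness on average in the past into smallness at almost every time, including a part of the future.

\begin{lemma}\label{Lem:Energy}
There is $\eps_0>0$ with the following property. If $t\ge3\tau_r$ and $\A(z,r)\le\eps_0$, then after normalization
$$\esssup_{-2<s<1}e(s)+\int_{-2}^1\int|\nabla u|^2w\dd x\dd s\le C\A.$$
\end{lemma}

\begin{proof}
We test (S3) with $\eta(s)w(x)\zeta(x/L)$, where $\eta\ge0$ and $\zeta$ is a cut-off function, and we let $L\to\infty$. This is allowed because $|u|^2$, $\dis$, $|u|^3$ and $|p||u|$ are integrable on bounded time intervals. Put $d=\int|\nabla u|^2w\dd x$ and $v=\sqrt w\,u$, so that $\|v\|_2^2=e$ and $\|\nabla v\|_2^2\le2(d+e)$. We have $|\Delta w|\le Cw$ and $|\nabla w|\le2w^{3/2}$. By \eqref{Eq:CZ} and \eqref{Eq:Sob},
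$$\int(|u|^2+2|p|)|u||\nabla w|\dd x\le C\big(\|v\|_3^3+\|wp\|_{6/5}\|v\|_6\big)\le Ce^{3/4}(d+e)^{3/4}.$$
Since $\dis\ge2|\nabla u|^2$, Young's inequality yields
\begin{equation}\label{Eq:ODE}
\pta e+d\le C(e+e^3)\qquad\text{in the sense of distributions on }(-3,1).
\end{equation}

Next, we choose the starting time. We have $\int_{-4}^{-2}e\dd s\le C\A$. By the weak-type bound for the Hardy--Littlewood maximal function, there is $t_0\in(-3,-2)$ such that
$$\frac1h\int_{t_0-h}^{t_0}e\,\mathbf 1_{(-4,-2)}\dd s\le C\A\qquad\text{for all }h>0.$$
Let $s'\in(t_0,1)$. The function $s\mapsto\mu(s'-s)$ increases on $(-\infty,t_0)$, so it is a superposition of indicator functions of intervals $(t_0-h,t_0)$. Consequently,
$$\int_{-4}^{t_0}\mu(s'-s)e(s)\dd s\le C\A\int_{-\infty}^{t_0}\mu(s'-s)\dd s=C\A\,g_{1-\alpha}(s'-t_0).$$
For $s<-4$, we have $s'-s\ge(1+|s|)/5$, so these times contribute at most $C\A$. The source $F$ of \cref{Lem:Restart} thus satisfies $F(s')\le C\A\,(1+g_{1-\alpha}(s'-t_0))$. Using $g_\alpha*g_{1-\alpha}=1$, we obtain from \eqref{Eq:ODE} that
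$$e(s')+\int_{t_0}^{s'}g_\alpha(s'-s)d(s)\dd s\le C\A+C\int_{t_0}^{s'}g_\alpha(s'-s)(e+e^3)(s)\dd s$$
for a.e.\ $s'\in(t_0,1)$. If $\eps_0$ is small, \cref{Cor:Gronwall} bounds the left-hand side by $C\A$. Since $g_\alpha(s'-s)\ge g_\alpha(4)$, the bound for $\int_{-2}^1d\dd s$ follows as $s'\uparrow1$.
\end{proof}

\begin{lemma}\label{Lem:Duhamel}
Let $\chi\in C^\infty(\R;[0,1])$ vanish on $(-\infty,t_1]$, where $t_1$ is later than the initial time, and let $\chi=1$ for large times. Then
\begin{equation}\label{Eq:Duhamel}
\chi u=K_0\star R-K_1\star(\chi\,u\otimes u),\qquad R(t)=\int_{-\infty}^t(\chi(t)-\chi(s))\mu(t-s)u(s)\dd s.
\end{equation}
The function $R$ belongs to $L^\infty(\R;L^2)$ and vanishes for $t\le t_1$.
\end{lemma}

\begin{proof}
The properties of $R$ follow from $|\chi(t)-\chi(s)|\le C_\chi\min\{t-s,1\}$. For a test function $\eta$, we have
$$\chi(s)\ptb\eta(s)=\ptb(\chi\eta)(s)+\int_0^\infty(\chi(s+\tau)-\chi(s))\eta(s+\tau)\mu(\tau)\dd\tau.$$
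Hence $\pta(\chi u)=\chi\pta u+R$, and $U=\chi u$ solves
$$\p_t(g_{1-\alpha}*U)-\Delta U=R-\mathbb P\div(\chi\,u\otimes u)$$
on $\R\times\R^3$. All terms vanish for $t\le t_1$. After a Fourier transform in $x$, this is a scalar linear Volterra equation for a.e.\ $\xi$. Its unique locally integrable solution is the convolution of the right-hand side with $t^{\alpha-1}E_{\alpha,\alpha}(-|\xi|^2t^\alpha)$, which gives \eqref{Eq:Duhamel}.
\end{proof}

The next lemma compares two scales and does not use the equation.

\begin{lemma}\label{Lem:Split}
After normalization, suppose that $u=v+N$ on $(-\frac12,0)\times\R^3$. Then, for all $\theta\in(0,1)$,
$$\A(\theta)\le C\theta\A+C\theta\esssup_{-1/2<s<0}\int\frac{|v(s,x)|^2}{|x|^2}\dd x+C\theta^{-1-2/\alpha}\int_{-1/2}^0\int|N|^2w\dd x\dd s.$$
\end{lemma}

\begin{proof}
We have $w_\theta\le\theta^{-1}w$ and $w_\theta\le\theta|x|^{-2}$. By the first inequality, the range $s>\frac12$ in \eqref{Eq:A} contributes at most $C\theta\A$. For $0<s<\frac12$, we use
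$$e(-s,0,\theta)\le2\theta\int|v(-s,x)|^2|x|^{-2}\dd x+2\theta^{-1}\int|N(-s,x)|^2w\dd x.$$
It remains to note that $s\mapsto\theta^2(\tau_\theta+s)^{-1-\alpha}$ has integral $1/\alpha$ over $(0,\infty)$ and is bounded by $\theta^{-2/\alpha}$.
\end{proof}

\begin{lemma}\label{Lem:Decay}
There are $\theta\in(0,1)$ and $\eps_1\in(0,\eps_0]$ with the following property. If $t\ge3\tau_r$ and $\A(z,r)\le\eps_1$, then $\A(z,\theta r)\le\theta^{9/10}\A(z,r)$.
\end{lemma}

\begin{proof}
We normalize and use \eqref{Eq:Duhamel} with a fixed $\chi$ such that $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[-\frac12,\infty)$. For $t\in(-1,0)$, \cref{Lem:Energy} and the Cauchy--Schwarz inequality give
$$\|\sqrt w\,R(t)\|_2\le C\int_{-2}^t(t-s)^{-\alpha}e(s)^{1/2}\dd s+C\int_{-\infty}^{-2}(1+|s|)^{-1-\alpha}e(s)^{1/2}\dd s\le C\A^{1/2}.$$
For $|x|\le1$, we have $w(x')^{-1/2}\le2(1+|x-x'|)$. Thus \cref{Lem:Kernel} yields
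\begin{equation}\label{Eq:Lin}
|K_0\star R|\le C\A^{1/2}\qquad\text{on }(-\tfrac12,0)\times B_1.
\end{equation}

Let $N=-\mathbf 1_{B_1}K_1\star(\chi\,u\otimes u)$. We apply \eqref{Eq:K1} with $b=4$ to the sources outside $B_2$, and with $b=\frac94$ to the sources in $B_2$. For $|x|\le1$ and $t\in(-\frac12,0)$, this gives
$$|N(t,x)|\le C\int_{-1}^t(t-s)^{\alpha-1}e(s)\dd s+C\int_{-1}^t(t-s)^{\alpha/8-1}\int_{B_2}\frac{|u(s,x')|^2}{|x-x'|^{9/4}}\dd x'\dd s.$$
The first term is at most $C\A$. Since $|x|^{-9/4}\in L^{6/5}(B_3)$, the spatial convolution in the second term maps $L^{3/2}(B_2)$ into $L^2(B_1)$. Young's inequality in time, the interpolation inequality $\|u\|_{L^3(B_2)}^2\le C\|u\|_{L^2(B_2)}\|u\|_{H^1(B_2)}$, and \cref{Lem:Energy} now give
$$\int_{-1/2}^0\int|N|^2\dd x\dd t\le C\A^2+C\int_{-1}^0\|u\|_{L^2(B_2)}^2\|u\|_{H^1(B_2)}^2\dd s\le C\A^2.$$

On $(-\frac12,0)$, the field $v=u-N$ equals $K_0\star R$ in $B_1$ and $u$ outside $B_1$. By \eqref{Eq:Lin} and \cref{Lem:Energy}, it satisfies $\int|v|^2|x|^{-2}\dd x\le C\A$ at almost all of these times. \cref{Lem:Split} therefore yields
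$$\A(\theta)\le C_1\theta\A+C_1\theta^{-1-2/\alpha}\A^2.$$
We choose $\theta$ with $2C_1\theta\le\theta^{9/10}$, and then $\eps_1=\min\{\eps_0,\theta^{2+2/\alpha}\}$.
\end{proof}

\begin{theorem}\label{Thm:Eps}
For every $\alpha\in(0,1)$, there is $\eps_2>0$ with the following property. Let $u$ be a suitable weak solution and $z=(t,y)$. If $\A(z,r)\le\eps_2$ for some $r>0$ with $4\tau_r\le t$, then $u$ is essentially bounded on $(t-\tau_r/4,t+\tau_r)\times B_{r/4}(y)$. In particular, $z$ is regular.
\end{theorem}

\begin{proof}
We normalize, so that the initial time is at most $-4$, and we assume that $\eps_2\le\eps_0$.

\subsubsection*{Morrey estimate}
Let $z'=(t',y')$ with $|t'|<1$ and $|y'|<1$. Since $w(x-y')\le3w(x)$,
$$\A(z',1)\le3\int_{-\infty}^{t'}e(s)(1+t'-s)^{-1-\alpha}\dd s\le C\A.$$
Here we used \cref{Lem:Energy} for $s>-2$, and $1+t'-s\ge(1+|s|)/2$ for $s<-2$. We choose $\eps_2$ so small that the right-hand side is at most $\eps_1$. Iterating \cref{Lem:Decay} gives $\A(z',\theta^j)\le\eps_1\theta^{9j/10}$ for all $j\ge0$. By \cref{Lem:Energy}, it follows that $e(s,y',\theta^j)\le C\theta^{9j/10}$ for a.e.\ $s$ with $|s-t'|<\tau_{\theta^j}$.

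We let $z'$ run through a countable dense set and use the continuity of $e$ in $y'$. Since $w_\rho\ge1/(2\rho)$ on $B_\rho$, we obtain, for a.e.\ $s\in(-1,1)$,
\begin{equation}\label{Eq:Morrey}
\int_{B_\rho(x)}|u(s)|^2\dd x'\le C\rho^{19/10}\qquad\text{for all }x\in B_1,\ 0<\rho\le1.
\end{equation}

\subsubsection*{Higher integrability}
In the rest of the proof, constants may depend on $u$. Let $b=81/40$ and
$$h(s,x)=\int_{B_{1/4}(x)}|u(s,x')|^2|x-x'|^{-b}\dd x'.$$
Let $\chi$ be as in \cref{Lem:Duhamel} with $t_1\ge-1$. The term $K_0\star R$ is bounded for $t<1$, by \cref{Lem:Kernel} and $R\in L^\infty(\R;L^2)$. The contribution to $K_1\star(\chi\,u\otimes u)$ from sources at distance at least $\frac14$ is also bounded, by \eqref{Eq:K1} with exponent $4$ and (S1). Therefore
\begin{equation}\label{Eq:Boot}
\chi(t)|u(t,x)|\le C+C\int_{t_1}^t(t-s)^{\alpha/80-1}h(s,x)\dd s\qquad\text{for a.e. }(t,x)\in(t_1,1)\times\R^3.
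\end{equation}

Put $m_j(s,x)=\int_{B_{2^{-j}}(x)}|u(s)|^2\dd x'$. We have $m_j\le C2^{-19j/10}$ on $B_1$ by \eqref{Eq:Morrey}, and $\|m_j(s)\|_1\le C2^{-3j}$ by (S1). Hence $\|m_j(s)\|_{L^8(B_1)}\le C2^{-163j/80}$. Since $h\le C\sum_{j\ge2}2^{jb}m_j$ and $b=162/80$, the function $h$ belongs to $L^\infty(-1,1;L^8(B_1))$. We use \eqref{Eq:Boot} with $t_1=-1$ and $\chi=1$ on $[-\frac12,\infty)$, and we conclude that $u\in L^\infty(-\frac12,1;L^8(B_1))$.

\subsubsection*{Boundedness}
Since $4b/3<3$, H\"older's inequality now shows that $h$ is bounded on $(-\frac12,1)\times B_{1/4}$. We use \eqref{Eq:Boot} once more, with $t_1=-\frac12$ and $\chi=1$ on $[-\frac14,\infty)$. This proves that $u$ is bounded on $(-\frac14,1)\times B_{1/4}$.
\end{proof}

\subsection{Size of the singular set}
We now pass from the energy to the dissipation, which is where the remainder $n$ is needed. For $z=(t,y)$, let $Q_r(z)=(t-\tau_r,t)\times B_r(y)$.

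\begin{theorem}\label{Thm:Crit}
For every $\alpha\in(0,1)$, there is $\eps_*>0$ such that a point $z$ is regular for a suitable weak solution whenever
\begin{equation}\label{Eq:Crit}
\limsup_{r\to0}\D(z,r)\le\eps_*.
\end{equation}
If $\alpha>2/3$, there is also $\eps_{**}>0$ such that $z$ is regular whenever
\begin{equation}\label{Eq:CKN}
\limsup_{r\to0}r^{1-2/\alpha}\iint_{Q_r(z)}\dis\dd x\dd s\le\eps_{**}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau_r\le t$ and normalize. We apply \cref{Lem:Split} with the time average $v=2\int_{-1/2}^0u(s)\dd s$ and with $N=u-v$. By \eqref{Eq:Hardy} and Jensen's inequality,
$$\int|v|^2|x|^{-2}\dd x\le C\big(\A+\D(0,1)\big).$$
Since $\mu\ge\mu(\frac12)$ on $(0,\frac12)$, we also have
$$\int_{-1/2}^0\int|N|^2w\dd x\dd s\le4\int_{-1/2}^0\int_{-1/2}^{s}\int|u(s)-u(s')|^2w\dd x\dd s'\dd s\le C\int_{-1/2}^0\int nw\dd x\dd s\le C\D(0,1).$$
For a small $\vartheta=\vartheta(\alpha)\in(0,1)$, it follows that
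$$\A(z,\vartheta r)\le\tfrac12\A(z,r)+C_2\D(z,r)\qquad\text{whenever }\tau_r\le t.$$
The quantity $\A(z,r)$ is finite by \eqref{Eq:Atrivial}. Iteration therefore gives $\limsup_{j\to\infty}\A(z,\vartheta^jr)\le2C_2\eps_*$. With $\eps_*=\eps_2/(4C_2)$, the first claim follows from \cref{Thm:Eps}.

For the second claim, we set $\dis=0$ at negative times and write $E(\rho)=\rho^{1-2/\alpha}\iint_{Q_\rho(z)}\dis$. By \eqref{Eq:CKN} and \eqref{Eq:Slab}, the function $E$ is bounded on $(0,\infty)$. We use the dyadic estimate
\begin{equation}\label{Eq:Dyadic}
\frac1{r^2+|x-y|^2}\le4\sum_{j\ge0}(2^jr)^{-2}\,\mathbf 1_{B_{2^jr}(y)}(x).
\end{equation}
Since $(t-\tau_r,t)\times B_{2^jr}(y)\subset Q_{2^jr}(z)$, it yields
$$\D(z,r)\le4\sum_{j\ge0}2^{-j(3-2/\alpha)}E(2^jr).$$
The coefficients are summable for $\alpha>2/3$. Hence $\limsup_{r\to0}\D(z,r)\le C\eps_{**}$, and \eqref{Eq:Crit} holds if $\eps_{**}$ is small.
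\end{proof}

We arrive at the main result.

\begin{theorem}\label{Thm:Main}
Let $\alpha\in(0,1)$ and $u_0\in L^2_\sigma$. The singular set $S$ of every suitable weak solution has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Haus^1(S_t)=0$ for every $t>0$.
\item $\Haus^{1-\alpha/2}(\{t>0:S_t\ne\emptyset\})=0$.
\item If $\alpha>2/3$, then $\Par^{2/\alpha-1}(S)=0$.
\item If $\alpha\le2/3$, then $\dim_\Par S\le\min\{4/\alpha-4,\ 2/\alpha-1/2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider the part of $S$ in $\{t<T\}$ for a fixed $T$. Let $m$ be the measure with density $\dis\,\mathbf 1_{(0,T)\times\R^3}$. It is finite by \eqref{Eq:Slab}.

\subsubsection*{Time slices}
Fix $t>0$. For $t-\tau_r<s<t$, we have $r^{2-2/\alpha}\le\Gamma(\alpha)g_\alpha(t-s)$. Together with \eqref{Eq:Dyadic}, this gives
$$\D((t,y),r)\le\Gamma(\alpha)\int w_r(x-y)\,\nu_t(\textup{d}x)\le C\sum_{j\ge0}2^{-j}\,\frac{\nu_t(B_{2^jr}(y))}{2^jr}.$$
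The measure $\nu_t$ has an integrable density. By \cref{Lem:Density}, we have $\nu_t(B_\rho(y))/\rho\to0$ as $\rho\to0$ for $\Haus^1$-almost every $y$. For such $y$, this quotient is bounded on $(0,\infty)$, so the series tends to zero as $r\to0$. Thus $(t,y)$ is regular by \cref{Thm:Crit}, which proves (a).

\subsubsection*{Singular times}
For all $y\in\R^3$, we have
$$\D((t,y),r)\le\tau_r^{-(1-\alpha/2)}\int_{t-\tau_r}^t\int\dis\dd x\dd s.$$
By \cref{Lem:Density} on $\R$, the right-hand side tends to zero for $\Haus^{1-\alpha/2}$-almost every $t\in(0,T)$. This proves (b).

\subsubsection*{Orders above $2/3$}
The cylinder $Q_r(z)$ lies in the parabolic ball of radius $r$ around $z$. Hence (c) follows from \eqref{Eq:CKN} and \cref{Lem:Density} with $s=2/\alpha-1$.

\subsubsection*{Orders up to $2/3$}
By \eqref{Eq:Slab}, the region $|x-y|\ge L\sqrt r$ contributes at most $\Gamma(\alpha)E_0L^{-2}$ to $\D(z,r)$. We fix $L\ge1$ such that this is at most $\eps_*/2$. Let $\D'(z,r)$ be the contribution of the region $|x-y|<L\sqrt r$. By \cref{Thm:Crit},
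\begin{equation}\label{Eq:Near}
\limsup_{r\to0}\D'(z,r)>\eps_*/2\qquad\text{for every }z\in S.
\end{equation}
From here on, constants may depend on $u$, $T$ and the exponent $s$ below.

First, let $4/\alpha-4<s<3+2/\alpha$, and note that $s>2$. If there is no such $s$, the bound $4/\alpha-4$ is trivial. Suppose that $m(Q_\rho(z))\le\rho^s$ for all small $\rho$. In \eqref{Eq:Dyadic}, only the radii $2^jr\le2L\sqrt r$ are needed to estimate $\D'$. Thus, for small $r$,
$$\D'(z,r)\le Cr^{3-2/\alpha}\sum_{2^jr\le2L\sqrt r}(2^jr)^{s-2}\le Cr^{2-2/\alpha+s/2},$$
and the last expression tends to zero. By \eqref{Eq:Near}, every $z\in S$ therefore satisfies $\limsup_{\rho\to0}\rho^{-s}m(Q_\rho(z))\ge1$. \cref{Lem:Density} gives $\Par^s(S)=0$, and so $\dim_\Par S\le4/\alpha-4$.

Second, let $\rho=2^{-j}$ with $j$ large. We divide space-time into the cells
$$(l\tau_\rho,(l+1)\tau_\rho]\times(\rho q+[0,\rho)^3),\qquad l\in\mathbb Z,\quad q\in\mathbb Z^3.$$
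We call a cell bad if $\D'(z,r)>\eps_*/2$ for some point $z$ of the cell with time coordinate below $T$ and some $r\in(\rho/2,\rho]$. Every bad cell satisfies
$$c\le\rho^{3-2/\alpha}\int_{((l-1)\tau_\rho,(l+1)\tau_\rho)\times B_{2L\sqrt\rho}(\rho q)}\frac{\textup{d}m}{\rho^2+|x-\rho q|^2}$$
with $c>0$ independent of $j$. For every $x$, the sum of $(\rho^2+|x-\rho q|^2)^{-1}$ over all $q$ with $|x-\rho q|<2L\sqrt\rho$ is at most $C\rho^{-5/2}$. Summing over $l$ and $q$, we find that there are at most $C\rho^{1/2-2/\alpha}$ bad cells.

By \eqref{Eq:Near}, each singular point lies in a bad cell for infinitely many $j$, and the cells have parabolic diameter at most $2\rho$. For $s>2/\alpha-1/2$, it follows that
$$\Par^s(S)\le C\lim_{j_0\to\infty}\sum_{j\ge j_0}2^{-j(s+1/2-2/\alpha)}=0.$$
This completes the proof of (d).
\end{proof}

\begin{remark}
At $\alpha=1$, condition \eqref{Eq:CKN} formally becomes the criterion of \cite[Proposition 2]{ckn}. The threshold $2/3$ enters only when we replace the weight in \eqref{Eq:D} by a cylinder. We cannot use a faster decaying weight, because the proof of \cref{Lem:Energy} needs $|\nabla w|\le Cw^{3/2}$. At $\alpha=2/3$, part \textup{(d)} still gives the scaling dimension $2$. Whether $\Par^{2/\alpha-1}(S)=0$ for $\alpha\le2/3$ remains open, and we make no claim that $S$ can be nonempty.
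\end{remark}

\section{Applications}\label{Sec:Appl}

We record two consequences that hold for every $\alpha\in(0,1)$.

\subsection{Application to large times and large distances}
Although the memory retains the effect of earlier singularities, they cannot recur indefinitely.

\begin{corollary}
Every suitable weak solution satisfies $S_t=\emptyset$ for $t>C\|u_0\|_2^{4/\alpha}$. Moreover, $S_t$ is compact for every $t>0$.
\end{corollary}

\begin{proof}
We choose $r$ with $4\tau_r=t$. By \eqref{Eq:Atrivial}, we have $\A((t,y),r)\le CE_0t^{-\alpha/2}$ for all $y$, so \cref{Thm:Eps} gives the first claim. For fixed $t$, dominated convergence shows that $\A((t,y),r)\to0$ as $|y|\to\infty$. Hence $S_t$ is bounded, and it is closed by definition.
\end{proof}

\subsection{Application to axisymmetric flows}
As in the classical theory \cite{ckn}, the estimate of the time slices excludes singular rings.

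\begin{corollary}
If $u_0\in L^2_\sigma$ is axisymmetric, with or without swirl, then there exists an axisymmetric suitable weak solution. Every such solution is locally bounded away from the axis at all positive times.
\end{corollary}

\begin{proof}
The approximate problem in the proof of \cref{Thm:Exist} commutes with rotations and has a unique solution. Thus $u_\delta$ and its limit are axisymmetric. For an axisymmetric solution, a singular point off the axis would produce a circle in some $S_t$. This contradicts \cref{Thm:Main}(a).
\end{proof}

\end{document}
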